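\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CH}{{\mathbb{CH}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof that isometric disks in Teichm\"uller space are holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent We give a short proof of a theorem of S.~Antonakoudis: every isometric copy of the Poincar\'e disk in a finite-dimensional Teichm\"uller space is a Teichm\"uller disk.

The idea is to turn a geodesic about one of its points and record how fast the argument of its quadratic differential changes. This rate is a harmonic function on the surface. Dirichlet's principle and the Cauchy--Schwarz inequality show that two different points of the geodesic give the \textit{same} function. Being harmonic for two conformal structures, the function is constant, and the theorem follows.

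The argument takes place near one geodesic segment, so it also proves a local form of the theorem.

\section{The setting}

Let $\CH^1$ be the disk $\{|z|<1\}$ with the metric $|dz|/(1-|z|^2)$, and let $\T_{g,n}$ be the Teichm\"uller space of surfaces of genus $g$ with $n$ punctures. By a theorem of Royden, the Kobayashi metric of $\T_{g,n}$ is the Teichm\"uller metric~\cite{Ro,GL}; we work with the latter throughout.

A map $f:\CH^1\to\T_{g,n}$ is a \textit{totally geodesic isometry} if it carries unit-speed geodesics to unit-speed geodesics. Since geodesics minimize length in both spaces, this means that $f$ preserves distances. No differentiability is assumed.

\section{Main results}

\subsection*{Holomorphic rigidity}
The following is \cite[Theorem~4.1]{An1}, and also the main theorem of~\cite{An2}.

\begin{thm}[Antonakoudis]\label{thm:global}
If $f:\CH^1\to\T_{g,n}$ is a totally geodesic isometry, then $f(z)$ or $f(\bar z)$ is a Teichm\"uller disk. In particular, $f$ is holomorphic or anti-holomorphic.
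\end{thm}

We obtain it as the case $U=\CH^1$ of a stronger statement, which we have not found in the literature.

\begin{thm}\label{thm:local}
Let $U\subset\CH^1$ be open and connected, and let $f:U\to\T_{g,n}$ preserve distances locally. Then there is a Teichm\"uller disk $D:\CH^1\to\T_{g,n}$ such that $f(z)=D(z)$ on $U$ or $f(z)=D(\bar z)$ on $U$.
\end{thm}

\subsection*{Remarks}~

\noindent 1. The proof in~\cite{An1,An2} extends $f$ holomorphically to the bi-disk, using Bernstein's theorem on separate analyticity and a lemma of Hartogs. It then applies a rigidity theorem for families of holomorphic disks, which rests on Sullivan's rigidity theorem for Kleinian groups; see~\cite{Ta}, and~\cite{Mi} for a refinement. We use none of these results. Besides real analysis, we need only Teichm\"uller's theorem and the two standard properties of extremal length recalled in \S\ref{sec:prelim}.

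\smallskip
\noindent 2. Gaussier and Seshadri~\cite{GS} had proved the analogue of Theorem~\ref{thm:global} for $C^3$ strongly convex domains, and the method of~\cite{An2} covers strictly convex domains. Our method is specific to Teichm\"uller space. We do not treat the results of~\cite{An1} on bounded symmetric domains.

\smallskip
\noindent 3. Several ingredients have earlier sources. Rademacher's theorem is applied to Kobayashi isometries in~\cite{An2}, to pass from disks to higher dimensions. Testing a large deformation against a fixed quadratic differential is the method of Reich and Strebel~\cite{RS}. The study of the second variation of the $L^1$ norm, which underlies Lemma~\ref{lem:turn}, goes back to Royden~\cite{Ro}. The plan of the proof was suggested by the equality case of O'Neill's curvature formula for submersions~\cite{ON}, although that formula is not used.

\section{Preliminaries in Teichm\"uller theory}\label{sec:prelim}

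\subsection*{Teichm\"uller space}\cite{GL,Hu}
For $X\in\T_{g,n}$, let $Q(X)$ be the finite-dimensional space of holomorphic quadratic differentials on $X$ with $\|q\|=\int_X|q|<\infty$. They have at most simple poles at the punctures. A Beltrami differential $\nu$ on $X$ defines a tangent vector $[\nu]$ at $X$, which pairs with $q\in Q(X)$ by $\int q\nu$. If $\|\nu\|_\infty<1$, it also defines a point $X^\nu\in\T_{g,n}$.

For $q\neq0$ put $\mu_q=\bar q/|q|$. The \textit{singular points} of $q$ are its zeros and the punctures. Away from them there are \textit{natural coordinates} $\zeta=\xi+i\eta$, in which $q=d\zeta^2$.

\subsection*{Real and complex geodesics}
A \textit{Teichm\"uller disk} is a map $z\mapsto X^{z\mu_q}$, possibly precomposed with an automorphism of $\CH^1$. It is holomorphic. We use Teichm\"uller's theorem in the following form.

\begin{thm}[Teichm\"uller; see \cite{GL,Hu}]\label{thm:teich}
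Every unit-speed minimizing segment starting at $X$ has the form $t\mapsto X^{\tanh(t)\mu_q}$ for a unique $q\in Q(X)$ with $\|q\|=1$. The Teichm\"uller map from $X$ to $Y=X^{\tanh(t)\mu_q}$ is given by
\begin{equation}\label{eq:affine}
\xi+i\eta\longmapsto e^t\xi+ie^{-t}\eta
\end{equation}
in natural coordinates for $q$ and for a differential $\tilde q\in Q(Y)$ of norm one. It matches the singular points of $q$ and $\tilde q$, and $\tilde q$ generates the continuation of the segment beyond $Y$.
\end{thm}

\subsection*{Extremal length}
Let $0\neq\varphi\in Q(Y)$. For $Z\in\T_{g,n}$, let $E(Z)$ be the extremal length on $Z$ of the horizontal measured foliation $|\Im\sqrt\varphi|$. Thus $E(Y)=\|\varphi\|$.

\begin{thm}[Gardiner \cite{Ga}; see also \cite{GL,GL2}]\label{thm:gardiner}
The function $E$ is differentiable at $Y$, with
\begin{equation}\label{eq:gardiner}
dE_Y([\nu])=2\Re\int_Y\varphi\nu .
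\end{equation}
For every Beltrami differential $\nu$ on $Y$ with $\|\nu\|_\infty<1$,
\begin{equation}\label{eq:dirichlet}
E(Y^\nu)\leq\int_Y|\varphi|\,\frac{\bigl|1+\nu\varphi/|\varphi|\bigr|^2}{1-|\nu|^2}
=E(Y)+2\int_Y\frac{\Re(\varphi\nu)+|\varphi||\nu|^2}{1-|\nu|^2}.
\end{equation}
\end{thm}

Inequality~\eqref{eq:dirichlet} is Dirichlet's principle. Its right side is the energy of the foliation $|\Im\sqrt\varphi|$ in the conformal structure $Y^\nu$, and extremal length is the least energy in the class of the foliation.

\section{Holomorphic rigidity}

This section contains the proof of Theorem~\ref{thm:local}.

\subsection*{Outline of the proof}
To a point of differentiability of $f$ and a direction at that point, we attach a harmonic function $u$ on the corresponding surface, with $\|u\|_2\leq1$. For two points on one geodesic, Dirichlet's principle gives $\int u\tilde u\geq1$. Hence $u=\tilde u$, which forces $u$ to be constant. This determines the quadratic differentials of all the geodesics through the first point.

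\subsection*{The geodesics through a point}
Let $U\subset\CH^1$ be open and hyperbolically convex, with $0\in U$. Suppose that $f:U\to\T_{g,n}$ preserves distances and is differentiable at $0$, and put $X=f(0)$. By Theorem~\ref{thm:teich}, there are $q_\theta\in Q(X)$ of norm one such that, with $\mu_\theta=\mu_{q_\theta}$,
\begin{equation}\label{eq:polar}
f(re^{i\theta})=X^{r\mu_\theta}\quad\text{on }U,\qquad df_0(e^{i\theta})=[\mu_\theta].
\end{equation}
Pairing $df_0$ with $q_\theta$ and taking real parts gives a real linear functional on $\C$. It is at most $1$ on the unit circle and equals $1$ at $e^{i\theta}$. Therefore
\begin{equation}\label{eq:cos}
\Re\int q_\theta\,\mu_\sigma=\cos(\theta-\sigma)\qquad\text{for all }\theta,\sigma.
\end{equation}

Write $q=q_0$, and let $L^2$ refer to the probability measure $|q|$. Off a finite set, define
\[
\alpha_\theta=\arg(q_\theta/q)\in(-\pi,\pi],\qquad\text{so that}\qquad \mu_\theta=e^{-i\alpha_\theta}\mu_0 .
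\]

\begin{lem}\label{lem:turn}
There are $\varphi\in Q(X)$ and a sequence $\theta_j\downarrow0$ such that $h=\varphi/q$ and $u=\Im h$ satisfy:
\begin{enumerate}
\item[(a)] $\Re\int\varphi\,\mu_{\pi/2}=1$;
\item[(b)] $\|u\|_2\leq1$ and $h\in L^2$;
\item[(c)] $\alpha_{\theta_j}/\theta_j\to u$ and $\alpha_{\theta_j}^2/\theta_j\to0$ weakly in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying \eqref{eq:cos} to the pairs $(\theta,0)$ and $(0,\theta)$ gives
\begin{equation}\label{eq:small}
\int(1-\cos\alpha_\theta)\,|q_\theta|=\int(1-\cos\alpha_\theta)\,|q|=1-\cos\theta\leq\theta^2/2 .
\end{equation}
A meromorphic function with real values is constant, so
\[
N(\psi)=\Bigl|\Re\int\psi\mu_0\Bigr|+\int|\Im(\psi\mu_0)|
\]
is a norm on the real vector space $Q(X)$. By Cauchy--Schwarz, \eqref{eq:small} and the inequality $\sin^2\alpha\leq2(1-\cos\alpha)$,
\[
N(q_\theta-q)=1-\cos\theta+\int|\sin\alpha_\theta|\,|q_\theta|\leq\theta^2/2+\theta\qquad(\theta>0).
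\]
Since $Q(X)$ has finite dimension, $(q_{\theta_j}-q)/\theta_j$ converges to some $\varphi\in Q(X)$ along a sequence $\theta_j\downarrow0$. By \eqref{eq:cos} we have $\Re\int(q_\theta-q)\mu_{\pi/2}=\sin\theta$, and (a) follows.

At each nonsingular point of $q$ we have $q_{\theta_j}/q=1+\theta_jh+o(\theta_j)$, so $\alpha_{\theta_j}/\theta_j\to u$ there. Fatou's lemma, applied to the second integral in \eqref{eq:small}, gives $\|u\|_2\leq1$. Near a pole of $h$, write $h\sim cz^{-m}$. On small circles $|z|=r$, the mean of $u^2$ is asymptotic to half the mean of $|h|^2$, while the density of $|q|$ is comparable to a power of $r$. Hence $h\in L^2$, which proves (b).

Finally, $\alpha^2\leq\frac{\pi^2}{2}(1-\cos\alpha)$ for $|\alpha|\leq\pi$. By \eqref{eq:small}, both sequences in (c) are therefore bounded in $L^2$. They converge almost everywhere to $u$ and $0$, so they converge weakly to these limits.
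\end{proof}

\subsection*{Functions harmonic for two structures}
The next lemma concerns a single Teichm\"uller map.

\begin{lem}\label{lem:harmonic}
Identify $(X,q)$ with $(Y,\tilde q)$ by the map \eqref{eq:affine}, where $t>0$. Let $h=\varphi/q$ and $\tilde h=\tilde\varphi/\tilde q$, with $\varphi\in Q(X)$ and $\tilde\varphi\in Q(Y)$. If $\Im h=\Im\tilde h$ almost everywhere, then $h$ is constant.
\end{lem}

\begin{proof}
Off the singular points, $u=\Im h=\Im\tilde h$ is harmonic on both surfaces:
\[
u_{\xi\xi}+u_{\eta\eta}=0,\qquad e^{-2t}u_{\xi\xi}+e^{2t}u_{\eta\eta}=0 .
\]
So $\Im(d^2h/d\zeta^2)=u_{\xi\xi}=0$. The holomorphic function $d^2h/d\zeta^2$ is then locally constant, and $h$ is locally a polynomial in $\zeta$.

Near a singular point, choose a coordinate with $q=z^\ell dz^2$, where $\ell\geq-1$. On a slit disk around the point, $h$ is a polynomial in the bounded function $\zeta=\frac{2}{\ell+2}z^{(\ell+2)/2}$. Thus $h$ is bounded near every singular point. It extends holomorphically to the compactification of $X$, and so it is constant.
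\end{proof}

\subsection*{Proof of Theorem~\ref{thm:local}}
We may assume that $U$ is convex and that $f$ preserves distances on $U$. The general case follows by covering $U$ with small disks, since the maps $D(z)$ and $D(\bar z)$ are real-analytic and $U$ is connected.

\medskip
\noindent\textbf{Step 1.} \textit{Two points on a geodesic.}
The map $f$ is locally Lipschitz in charts, so by Rademacher's theorem it is differentiable almost everywhere. Choose two points of differentiability. After an automorphism of $\CH^1$, they are $0$ and $k\in(0,1)$. Put
\[
X=f(0),\qquad Y=f(k),\qquad M(z)=\frac{z-k}{1-kz},\qquad s=\frac{k}{1-k^2}.
\]
For $|\alpha|\leq\pi$ we have
\begin{equation}\label{eq:mobius}
M(ke^{i\alpha})=is\alpha+O(\alpha^2),\qquad |M(ke^{i\alpha})|\leq\frac{2k}{1+k^2}<1 .
\end{equation}

Apply Lemma~\ref{lem:turn} to $f$, keeping its notation. Apply it also to $\tilde f=f\circ M^{-1}$, and mark the resulting objects on $Y$ with a tilde. The differential $\tilde q$ generates the continuation of the segment $f([0,k])$, so it is the one in Theorem~\ref{thm:teich}. We identify $X$ with $Y$ by the Teichm\"uller map \eqref{eq:affine}. It preserves area, so $|q|=|\tilde q|$ and the two $L^2$ spaces coincide.

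\medskip
\noindent\textbf{Step 2.} \textit{The functions $u$ and $\tilde u$ are equal.}
By Lemma~\ref{lem:turn}(a), $\tilde\varphi\neq0$. Let $E$ be the extremal length of its horizontal foliation. We examine $E$ along the arc $Y_\theta=f(ke^{i\theta})$, for small $\theta$, in two ways.

First, $Y_\theta=\tilde f(M(ke^{i\theta}))$. By \eqref{eq:mobius} and \eqref{eq:polar}, this arc leaves $Y$ with velocity $s[\tilde\mu_{\pi/2}]$. Hence \eqref{eq:gardiner} and Lemma~\ref{lem:turn}(a) give
\begin{equation}\label{eq:first}
E(Y_\theta)-E(Y)=2s\theta+o(\theta).
\end{equation}

Second, $Y_\theta=X^{k\mu_\theta}$ by \eqref{eq:polar}. In natural coordinates for $q$, the Beltrami coefficient $k\mu_\theta$ equals $ke^{-i\alpha_\theta}$. The map \eqref{eq:affine} has Beltrami coefficient $k$ and positive $\zeta$-derivative. The composition formula for Beltrami coefficients therefore gives
\[
Y_\theta=Y^{\nu},\qquad \nu=b\,\tilde\mu_0,\qquad b=M(ke^{-i\alpha_\theta}).
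\]
Here $\tilde\varphi\nu=b\tilde h\,|q|$. By \eqref{eq:mobius}, $b=-is\alpha_\theta+O(\alpha_\theta^2)$ and $|b|$ is bounded away from $1$. So \eqref{eq:dirichlet} yields
\begin{equation}\label{eq:second}
\begin{aligned}
E(Y_\theta)-E(Y)&\leq2\int\frac{\Re(b\tilde h)+|b|^2|\tilde h|}{1-|b|^2}\,|q|\\
&\leq2s\int\alpha_\theta\,\tilde u\,|q|+C\int\alpha_\theta^2\,|\tilde h|\,|q|,
\end{aligned}
\end{equation}
where $C$ depends only on $k$.

Take $\theta=\theta_j$ in \eqref{eq:first} and \eqref{eq:second}, divide by $2s\theta_j$, and let $j\to\infty$. Since $\tilde h\in L^2$, Lemma~\ref{lem:turn}(c) gives
\[
1\leq\int u\tilde u\,|q| .
\]
But $\|u\|_2\leq1$ and $\|\tilde u\|_2\leq1$. Hence $\|u-\tilde u\|_2^2\leq1+1-2=0$.

\medskip
\noindent\textbf{Step 3.} \textit{The map is a Teichm\"uller disk.}
By Lemma~\ref{lem:harmonic}, $h$ is constant, and $|u|\leq1$. By \eqref{eq:cos}, $\int q\mu_{\pi/2}=i\kappa$ with $\kappa$ real, and $|\kappa|\leq1$. Lemma~\ref{lem:turn}(a) now reads
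\[
1=\Re(h\cdot i\kappa)=-u\kappa,
\]
so $\kappa=\pm1$. Since $df_0$ is real linear,
\[
\int q\mu_\theta=\cos\theta\int q\mu_0+\sin\theta\int q\mu_{\pi/2}=e^{i\kappa\theta}.
\]
As $\|q\|=1$ and $|\mu_\theta|=1$, this forces $\mu_\theta=e^{i\kappa\theta}\mu_q$ almost everywhere. By \eqref{eq:polar}, we conclude that $f(z)=X^{z\mu_q}$ on $U$ if $\kappa=1$, and $f(z)=X^{\bar z\mu_q}$ on $U$ if $\kappa=-1$.\qed

\section{Final remarks}

The curvature of $\CH^1$ enters through the constant $s$. In \eqref{eq:first}, it is the speed of a circle in the domain of $f$. In \eqref{eq:second}, it is the speed of a circle in the hyperbolic plane of conformal structures at one point of the surface. The proof works because these two speeds agree.

\subsection*{Questions}
Question~1 of~\cite{An1} asks whether Theorem~\ref{thm:global} holds for $C^1$ local isometries. If this means maps that preserve distances locally, Theorem~\ref{thm:local} gives a positive answer with no smoothness assumption. If one assumes only that $df$ preserves the norms of tangent vectors, then \eqref{eq:polar} is no longer available, and our argument does not decide the question.

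\begin{thebibliography}{An2}

\bibitem[An1]{An1} S.~M. Antonakoudis, \emph{The complex geometry of Teichm\"uller spaces and bounded symmetric domains}, arXiv:1510.07340.

\bibitem[An2]{An2} S.~M. Antonakoudis, \emph{Isometric disks are holomorphic}, Invent. Math. \textbf{207} (2017), 1289--1299.

\bibitem[Ga]{Ga} F.~P. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. \textbf{152} (1984), 57--76.

\bibitem[GL1]{GL} F.~P. Gardiner and N.~Lakic, \emph{Quasiconformal Teichm\"uller Theory}, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem[GL2]{GL2} F.~P. Gardiner and N.~Lakic, \emph{A synopsis of the Dirichlet principle for measured foliations}, RIMS K\^oky\^uroku Bessatsu \textbf{B17} (2010), 55--64.

\bibitem[GS]{GS} H.~Gaussier and H.~Seshadri, \emph{Totally geodesic discs in strongly convex domains}, Math. Z. \textbf{274} (2013), 185--197.

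\bibitem[Hu]{Hu} J.~H. Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[Mi]{Mi} H.~Miyachi, \emph{A rigidity theorem for holomorphic disks in Teichm\"uller space}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2949--2957.

\bibitem[ON]{ON} B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[RS]{RS} E.~Reich and K.~Strebel, \emph{Extremal quasiconformal mappings with given boundary values}, in Contributions to Analysis, Academic Press, 1974, 375--391.

\bibitem[Ro]{Ro} H.~L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in Advances in the Theory of Riemann Surfaces, Ann. of Math. Stud. 66, Princeton Univ. Press, 1971, 369--384.

\bibitem[Ta]{Ta} H.~Tanigawa, \emph{Holomorphic mappings into Teichm\"uller spaces}, Proc. Amer. Math. Soc. \textbf{117} (1993), 71--78.

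\end{thebibliography}
\end{document}
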